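# Superlinear convergence of Anderson-accelerated Newton iterations at singular points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of convergence of the Newton–Anderson method at a generic singular root of a nonlinear system. Newton's method converges only linearly at such a root. Anderson acceleration of depth one has been observed to restore superlinear convergence, but this has been proved only for scalar equations. We prove it in every finite dimension $n\ge2$, for the unmodified method, from a set of starting points of density one at the root. The order is exactly the root $\lambda=1.3802\ldots$ of $\lambda^4=\lambda^3+1$. We also bound each step by the gain of the least-squares problem, and show that the gain decays like the error three steps earlier. A parameter-free safeguard gives the same order at every fold in a Hilbert space. Examples show that exceptional starting points exist, and that superlinear convergence can fail when the kernel is two-dimensional.

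## 1. Introduction

We consider the solution of
$$F(x)=0, \tag{1.1}$$
where $F$ is a smooth ($C^\infty$) map from a real Hilbert space $X$ to a Banach space $Y$, near a root $x^*$ at which $F'(x^*)$ is singular. The generic root of this kind is a *fold*: the kernel and cokernel are one-dimensional, and the second derivative along the kernel is not in the range. Quadratic turning points of steady Navier–Stokes flows are examples.

Newton's method for (1.1) is the fixed-point iteration
$$x_{k+1}=G(x_k),\qquad G(x)=x-F'(x)^{-1}F(x). \tag{1.2}$$
At a fold it converges from a starlike domain, but only linearly, with ratio $1/2$ [6, 10, 20]. Faster convergence can be obtained from schemes designed for singular problems, such as overrelaxation [7, 13], bordering [11], tensor models [9] and homotopy endgames [12].

A simpler remedy is to apply Anderson acceleration [1] of depth one to (1.2). This *Newton–Anderson method* needs one linear solve per step and no information about the singularity. Pollock [15] proved that it converges superlinearly to multiple zeros of scalar functions, where it reduces to a secant iteration. For systems, Pollock and Schwartz [18] observed superlinear convergence numerically and left its explanation open. The closest results are those of Dallas and Pollock [4], extended in [3, 5]. They prove linear convergence of a safeguarded variant, with a ratio proportional to the gain of the least-squares problem. The general theory of Anderson acceleration [8, 14, 16, 19] does not apply, because $G$ is undefined on a hypersurface through $x^*$. To our knowledge, even convergence of the unmodified method at singular roots of systems has been open.

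Our one-step estimate parallels the one that Pollock, Rebholz and Xiao [17] introduced for the Navier–Stokes Picard iteration. The gain multiplies the first-order term of the residual, and the optimality of the least-squares coefficient controls the remaining terms. In that theory the gain is a quantity observed during the run. At a fold we are able to compute it, and we obtain the following results. Throughout,
$$\lambda=1.3802\ldots\quad\text{is the positive root of }\ \lambda^4=\lambda^3+1 .$$

- At a generic fold in $\mathbb R^n$, $n\ge2$, the unmodified method converges with exact order $\lambda$ from a set of starting points of density one at $x^*$. This is the main result (Theorem 4.3), and the genericity condition is explicit.
- At every fold, a sequence of iterates that stays in a small cone around the kernel has $r$-order at least $\lambda$ (Theorem 4.2).
- At every fold, a vanishing correction to the least-squares coefficient gives exact order $\lambda$ from every point of a starlike domain (Theorem 4.5).

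In §2 we recall the algorithm and the known gain estimates. In §3 we describe folds and the Newton operator near them. The convergence theorems are proved in §4. In §5 we apply them to steady flows and give two examples that mark their limits.

## 2. Anderson acceleration

We first state the algorithm for a general operator $G$. The inner product and norm of $X$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and the residual is $w_k=G(x_k)-x_k$.

**Algorithm 2.1 (Anderson acceleration of depth one).** Choose $x_0$ and set $x_1=G(x_0)$. For $k=1,2,\dots$:

[a.] Compute the minimizer of $\|(1-\gamma)w_k+\gamma w_{k-1}\|$ over $\gamma\in\mathbb R$, namely
$$\gamma_k=\frac{(w_k,\,w_k-w_{k-1})}{\|w_k-w_{k-1}\|^2}.$$

[b.] Set $x_{k+1}=(1-\gamma_k)G(x_k)+\gamma_kG(x_{k-1})$.

The iteration is *well defined* if $G(x_k)$ exists and $w_k\ne w_{k-1}$ at every step. The *gain* of step $k$ is
$$\theta_k=\frac{\|(1-\gamma_k)w_k+\gamma_kw_{k-1}\|}{\|w_k\|}.$$
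It is the sine of the angle between $w_k$ and $w_k-w_{k-1}$.

For the Navier–Stokes Picard operator with contraction ratio $\kappa<1$, and with bounded coefficients, it is shown in [17] that
$$\|w_{k+1}\|\le\kappa\|w_k\|\,\big(\theta_k+C\|w_{k-1}\|\big). \tag{2.1}$$
For the safeguarded Newton–Anderson method at a fold, [4] shows that the kernel component of the error is reduced by a factor $\kappa\theta_k$ with $\kappa<1$. Estimates of this type give superlinear convergence only if one can also show that $\theta_k\to0$. We will derive the version we need directly.

We say that $x_k\to x^*$ with *exact order* $\lambda$ if, for some $c>0$,
$$\log\|x_k-x^*\|=-c\lambda^k+O(k). \tag{2.2}$$
In that case $\|x_{k+1}-x^*\|/\|x_k-x^*\|^p$ tends to $0$ for $p<\lambda$ and to $\infty$ for $p>\lambda$. In particular, the convergence is $q$-superlinear. We will verify (2.2) with the following lemma.

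**Lemma 2.2.** *If $T_{k+1}=T_k+T_{k-3}+O(k)$ and $T_k/k\to+\infty$, then $T_k=c\lambda^k+O(k)$ with $c>0$.*

*Proof.* The polynomial $z^4-z^3-1$ has exactly two real roots, $\lambda\in(1.38,1.39)$ and $\lambda'\in(-0.9,-0.8)$. Its two complex roots have squared modulus $1/(\lambda|\lambda'|)<1$.

Diagonalizing the companion matrix writes $T_k$ as a sum of four sequences satisfying $U_{k+1}=zU_k+O(k)$, one for each root $z$. If $|z|<1$, then $U_k=O(k)$. If $z=\lambda$, then $\lambda^{-k}U_k=c+O(k\lambda^{-k})$ for some $c$. Finally, $T_k/k\to+\infty$ forces $c>0$. ∎

## 3. The Newton iteration at a fold

From now on $G$ is the Newton operator (1.2), and we translate so that $x^*=0$. We first fix coordinates, and then show that $G$ is smooth in them.

### 3.1. Mathematical preliminaries

**Assumption 3.1 (fold).** We have $F(0)=0$. The kernel of $F'(0)$ is spanned by a unit vector $\varphi$, its range is the kernel of a bounded functional $\psi$, and $\psi F''(0)(\varphi,\varphi)\neq0$.

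The space
$$R=\{y\in X:\ \psi F''(0)(\varphi,y)=0\}$$
is a closed complement of the kernel. We write $x=t\varphi+y$ with $y\in R$. When $t\ne0$ we also write
$$x=t(\varphi+s),\qquad s=y/t,$$
and call $s$ the *slope* of $x$.

The map $J(t\varphi+y)=\frac t2F''(0)(\varphi,\varphi)+F'(0)y$ is an isomorphism from $X$ to $Y$. Replacing $F$ by $J^{-1}F$ does not change $G$. After this replacement,
$$F(x)=f(x)\varphi+y+h(x),\qquad h(x)\in R,$$
where
$$\begin{aligned}
f(x)&=t^2+Q(y)+O(\|x\|^3), & f(t\varphi)&=t^2+4bt^3+O(t^4),\\
h(x)&=2tKy+q(y)+O(\|x\|^3),\quad & h(t\varphi)&=2t^3d+O(t^4).
\end{aligned}\tag{3.1}$$
These expansions define the quadratic maps $Q$ and $q$, the bounded operator $K:R\to R$, the number $b$ and the vector $d\in R$. In terms of the original map, $F'(0)Ky=\frac12F''(0)(\varphi,y)$.

The inner product enters through the functional
$$\ell y=(\varphi,y),\qquad y\in R.$$
The main theorem uses the following condition.

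**Assumption 3.2 (generic fold).** In addition to Assumption 3.1, $X=\mathbb R^n$ with $n\ge2$, and:

(a) $\ell K^{n-1}\neq0$;

(b) for some $\xi\in R$ with $\ell\xi=1$, the number $\chi=\ell K\xi$ satisfies $\chi\ne\pm b$ and $4\chi(\chi-b)\neq\ell d$.

**Remark 3.3.** Condition (b) is automatic if $\ell$ and $\ell K$ are linearly independent, since $\chi$ then takes every real value. If $F$ is quadratic, then $b=0$ and $d=0$, and (b) follows from (a).

To see that the assumption is generic, fix $F'(0)$ of rank $n-1$ and identify $R$ with $\varphi^\perp$ by projection along $\varphi$. Then $\ell,K,b,d$ are rational functions of $(F''(0),F'''(0))$, and failure of (a) or (b) is an algebraic condition on these derivatives. Both conditions hold when $R\ne\varphi^\perp$, $K=I$ and $F'''(0)=0$. Hence they hold outside a proper algebraic subset.

Below, $C$ denotes constants that do not depend on the iteration index. We write $A\asymp B$ when $A/C\le B\le CA$.

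### 3.2. Properties of the Newton operator

Expansions of $G$ near a singular root are classical [6, 10, 11]. We include a proof because we need smoothness in $(t,s)$ and explicit coefficients.

**Lemma 3.4.** *Let Assumption 3.1 hold. For every $S>0$ there are $r>0$ and smooth functions $a(t,s)\in\mathbb R$ and $P(t,s)\in R$ on $\{|t|<r,\ \|s\|<S\}$, bounded together with their first two derivatives, with the following property. If $t\ne0$ and $x=t(\varphi+s)$, then $F'(x)$ is invertible and*
$$G(x)=t\,a\,\varphi+t^2P,\qquad G(x)-x=-\tfrac t2\,v,\qquad v:=2(1-a)\varphi+2s-2tP. \tag{3.2}$$
*At $t=0$ we have $a=\frac12(1+Q(s))$ and $P=(1-Q(s))Ks+q(s)$. Up to errors $O(t^2+\|s\|^2)$,*
$$a=\tfrac12+bt,\qquad P=Ks+td,\qquad v=(1-2bt)\varphi+2s. \tag{3.3}$$

*Proof.* The point $G(x)$ solves $F'(x)G(x)=F'(x)x-F(x)$. Substituting (3.2) and dividing by $t^2$ gives
$$\begin{pmatrix}t^{-1}\partial_tf&\partial_yf\\ t^{-1}\partial_th&I+\partial_yh\end{pmatrix}\begin{pmatrix}a\\P\end{pmatrix}=t^{-2}\begin{pmatrix}f'(x)x-f(x)\\h'(x)x-h(x)\end{pmatrix}.$$
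By Taylor's formula, all entries extend smoothly in $(t,s)$ to $t=0$. There the system is
$$2a=1+Q(s),\qquad 2aKs+P=2Ks+q(s).$$
Its matrix is invertible, uniformly for $\|s\|<S$, and remains so for small $|t|$. This gives the functions $a$ and $P$, their values at $t=0$, and the invertibility of $F'(x)$.

At $s=0$, (3.1) reduces the system to
$$(2+12bt)a=1+8bt+O(t^2),\qquad 6ta\,d+P=4td+O(t^2).$$
Hence $a(t,0)=\frac12+bt+O(t^2)$ and $P(t,0)=td+O(t^2)$. Together with the values at $t=0$, this proves (3.3). ∎

## 4. The Anderson-accelerated Newton iteration at a fold

We now analyze Algorithm 2.1 with $G$ given by (1.2), under Assumption 3.1. Let $t_k,y_k,s_k$ be the coordinates of $x_k$, and let $a_k,P_k,v_k$ be the values of $a,P,v$ at $(t_k,s_k)$. Set
$$\rho_k=\frac{t_k}{t_{k-1}},\qquad \varepsilon_k=|t_{k-1}|+\|s_{k-1}\|+\|s_k\|,\qquad \eta_k=t_k^2+\|y_k\|.$$
The first result contains the counterpart of (2.1), and relates the gain to the change of slope.

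**Theorem 4.1 (one step).** *Let $x_{k-1}$ and $x_k$ be as in Lemma 3.4, and suppose $D:=v_{k-1}-\rho_kv_k\ne0$. Then*
$$t_{k+1}=t_k\Phi_k,\qquad y_{k+1}=-t_kt_{k-1}\Psi_k, \tag{4.1}$$
*where $\Phi_k$ and $\Psi_k$ are fixed smooth functions of $(\rho_k,t_{k-1},s_{k-1},s_k)$.*

*If $\rho_k$ lies in a given compact subset of $\mathbb R\setminus\{1\}$ and $\varepsilon_k$ is small enough, then $D\neq0$ and*
$$\begin{aligned}
\Phi_k&=\frac{\ell(s_{k-1}-s_k)}{1-\rho_k}-2bt_{k-1}+O(\varepsilon_k^2),\\
\Psi_k&=\frac{K(s_{k-1}-\rho_ks_k)}{1-\rho_k}+(1+\rho_k)t_{k-1}d+O(\varepsilon_k^2).
\end{aligned}\tag{4.2}$$
*In that case we also have*
$$\theta_k+|t_{k-1}|\asymp\|s_k-s_{k-1}\|+|t_{k-1}|, \tag{4.3}$$
$$|t_{k+1}|\le C|t_k|\,(\theta_k+|t_{k-1}|),\qquad \|y_{k+1}\|\le C|t_k|\,(\eta_k+\eta_{k-1}). \tag{4.4}$$

*Proof.* By (3.2), $w_k=-t_kv_k/2$ and $w_k-w_{k-1}=t_{k-1}D/2$. Hence
$$\gamma_k=-\rho_k\frac{(v_k,D)}{\|D\|^2},\qquad 1-\gamma_k=\frac{(v_{k-1},D)}{\|D\|^2}. \tag{4.5}$$
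As in [16, 17], optimality makes the weight of the older iterate proportional to the newest residual. This lets us factor $t_k$ out of step [b.], which gives (4.1) with
$$\Phi_k=\frac{(a_kv_{k-1}-a_{k-1}v_k,\,D)}{\|D\|^2},\qquad \Psi_k=\frac{(v_k,D)P_{k-1}-\rho_k(v_{k-1},D)P_k}{\|D\|^2}.$$
With $t_k=\rho_kt_{k-1}$, these formulas are smooth wherever $D\ne0$, including at $t_{k-1}=0$ and at $\rho_k=0$.

By (3.3), $D=(1-\rho_k)\varphi+O(\varepsilon_k)$ and
$$a_kv_{k-1}-a_{k-1}v_k=s_{k-1}-s_k-2b(1-\rho_k)t_{k-1}\varphi+O(\varepsilon_k^2).$$
These relations and the expansion of $P$ give (4.2).

The gain is the sine of the angle between $v_k$ and $D$, so
$$\theta_k=\operatorname{dist}(v_{k-1}-v_k,\ \mathbb Rv_k)/\|D\|.$$
By the mean value theorem,
$$v_{k-1}-v_k=2(s_{k-1}-s_k)+O\big(\varepsilon_k\|s_k-s_{k-1}\|+|t_{k-1}|\big).$$
Since $v_k=\varphi+O(\varepsilon_k)$, we have $\operatorname{dist}(y,\mathbb Rv_k)\asymp\|y\|$ for $y\in R$. This proves (4.3).

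The functions $a$ and $v$ are Lipschitz, so $|\Phi_k|\le C(\|s_k-s_{k-1}\|+|t_{k-1}|)$. With (4.3), this is the first bound in (4.4). The second follows from
$$y_{k+1}=(1-\gamma_k)t_k^2P_k+\gamma_kt_{k-1}^2P_{k-1},$$
because $|\gamma_k|\le C|\rho_k|$ and $\|t_jP_j\|\le C\eta_j$. ∎

The two bounds in (4.4) reinforce each other. Small slopes make $\theta_k$ small, which reduces $t$, and small values of $t$ reduce $y$. The next theorem measures this effect in the cone
$$\mathcal C(\varepsilon)=\{t(\varphi+s):\ 0<|t|\le\varepsilon,\ \|s\|\le\varepsilon\}.$$

**Theorem 4.2 (order inside the cone).** *There is $\varepsilon>0$ such that every sequence of Newton–Anderson iterates contained in $\mathcal C(\varepsilon)$ satisfies*
$$\|x_k\|\le\|x_0\|^{\lambda^{k-5}},\qquad k\ge2.$$

*Proof.* For small $\varepsilon$ we have $|\rho_1|=|a_0|\le3/4$. By Theorem 4.1 and induction, $|\rho_{k+1}|\le C\varepsilon\le3/4$ for all $k\ge1$. From (4.3), (4.4) and $t_{k+1}^2\le|t_kt_{k+1}|$, there is a constant $M\ge2$, independent of small $\varepsilon$, such that
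$$|t_{k+1}|\le\tfrac M2(\eta_k+|\rho_k|\eta_{k-1}),\qquad \eta_{k+1}\le\tfrac M2|t_k|(\eta_k+\eta_{k-1}). \tag{4.6}$$

Define $H_0=H_1=\|x_0\|$ and $H_{k+1}=M|t_k|H_{k-1}$. The numbers $M|t_k|$ decrease and are less than one, so $H_k$ is nonincreasing by induction. For small $\varepsilon$ we have $M^2\eta_k\le H_k$ when $k=0,1$. The second inequality of (4.6) extends this to all $k$. The first then gives
$$M|t_{k+1}|\le\tfrac12(H_k+|\rho_k|H_{k-1})\le H_{k-1}. \tag{4.7}$$

For $k\ge2$, the definition of $H_k$ gives $|\rho_k|H_{k-1}H_k=H_{k+1}H_{k-2}$. Multiplying (4.7) by $H_k$, we obtain
$$H_{k+2}\le\tfrac12\big(H_k^2+H_{k+1}H_{k-2}\big).$$
The bound $H_k\le\|x_0\|^{\lambda^{k-3}}$ holds for $k\le3$. Since $\lambda^2<2$ and $\lambda^3+1=\lambda^4$, it holds for all $k$ by induction. Finally, $\|x_k\|\le M|t_k|\le H_{k-2}$ by (4.7). ∎

The difficulty is that the cone is not invariant. By (4.1),
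$$s_{k+1}=-t_{k-1}\Psi_k/\Phi_k. \tag{4.8}$$
Cancellation in $\Phi_k$ can therefore send an iterate toward the set where $F'$ is singular, and this has to be ruled out at infinitely many steps. The main theorem shows that few starting points are affected, and that the order in Theorem 4.2 is attained.

**Theorem 4.3 (exact order of the unmodified method).** *Let Assumption 3.2 hold. Let $\mathcal G$ be the set of starting points from which Algorithm 2.1 is well defined, converges to $x^*$ with exact order $\lambda$, and has gains satisfying*
$$\log\theta_k=\log\|x_{k-3}-x^*\|+O(k).$$
*If $B_r$ is the ball of radius $r$ about $x^*$, then*
$$\lim_{r\to0}\frac{\operatorname{vol}(\mathcal G\cap B_r)}{\operatorname{vol}(B_r)}=1 .$$

The proof writes the slopes as $s_k=-t_{k-2}z_k/\nu_k$, where $z_{k+1}\approx Kz_{k-1}$ and $\nu_{k+1}\approx\ell z_{k-1}$. At each step we discard the starting points for which the divisor $\nu_{k+1}$ is too small. This is a simple form of the parameter exclusion used in dynamical systems [2]. The first five iterates do not yet follow this pattern, so we treat them in a lemma.

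**Lemma 4.4.** *Let Assumption 3.2 hold. There is $c_1\in(0,1)$ such that*
$$\|\ell K^{j+1}\|\ge c_1\|\ell K^j\|>0\qquad\text{for all }j\ge0. \tag{4.9}$$
*Moreover, almost every point of $R$ is the center of a closed ball $B\subset R$ with the following properties, for some $r,c_0>0$.*

*(i) For $x_0=\tau(\varphi+\xi)$ with $0<|\tau|\le r$ and $\xi\in B$, the iterates $x_1,\dots,x_5$ are well defined and have $t_j\ne0$. Each of $t_1,t_2,\rho_3,\rho_4,\rho_5$ is $\tau$ times a smooth function on $[-r,r]\times B$.*

*(ii) For $j=3,4,5$ we have $s_j=-t_{j-2}z_j/\nu_j$, where $z_j\in R$ and $\nu_j\in\mathbb R\setminus\{0\}$ are smooth on $[-r,r]\times B$.*

*(iii) For $i\in\{4,5\}$ and $j\ge0$, there is a unit vector $\hat e\in R$ along which the derivative of $\xi\mapsto\ell K^jz_i(0,\xi)$ is at least $c_0\|\ell K^j\|$ throughout $B$.*

*Proof.* Call a function of $(\tau,\xi)$ *regular* if it is smooth near $(0,\xi)$ for all $\xi$ outside a proper algebraic set, and its restriction to $\tau=0$ is rational. Write $\doteq$ for equality at $\tau=0$. Sums and products of regular functions are regular. So are quotients, provided the denominator does not vanish identically at $\tau=0$.

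We use the following consequence of Theorem 4.1. Suppose that $t_{k-1},s_{k-1},s_k$ are $\tau$ times regular functions, and that $\rho_k$ is regular and not identically $1$ at $\tau=0$. Then $\Phi_k/\tau$ and $\Psi_k/\tau$ are regular, and their values at $\tau=0$ are given by the linear terms of (4.2).

*The first two iterates.* By Lemma 3.4, $t_1=\tau a(\tau,\xi)$ and
$$s_1/t_1\doteq u(\xi):=P(0,\xi)/a(0,\xi)^2 .$$
At step $k=1$ we have $D\doteq(2-3a(0,\xi))\varphi+2\xi$, which equals $\varphi/2$ at $\xi=0$. So $\gamma_1$ is regular by (4.5). Let $\mu(\xi)$ be the value of $(1+\gamma_1)/2$ at $\tau=0$. From $x_2=(1-\gamma_1)G(x_1)+\gamma_1x_1$ we get
$$\rho_2\doteq\mu,\qquad y_2/t_1^2\doteq(2\mu-1)u. \tag{4.10}$$

Both $u$ and $\mu$ are smooth at $\xi=0$. Use (3.3), and apply (4.2) to $\rho_2=\Phi_1$ with $\rho_1=\frac12+O(\|\xi\|^2)$, $t_0=0$, $s_0=\xi$ and $s_1=0$. This gives
$$u=4K\xi+O(\|\xi\|^2),\qquad \mu=2\ell\xi+O(\|\xi\|^2). \tag{4.11}$$
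In particular $\mu$ is not constant, and $s_2/t_1\doteq(2-1/\mu)u$.

*The next three iterates.* Define successively
$$(\nu_3,z_3)=\frac{(\Phi_2,\Psi_2)}{t_1+t_2},\qquad (\nu_4,z_4)=-\frac{\rho_2}{t_1}(\Phi_3,\Psi_3),\qquad (\nu_5,z_5)=-\frac{\nu_3}{t_1}(\Phi_4,\Psi_4).$$
By (4.8), $s_j=-t_{j-2}z_j/\nu_j$ wherever $\nu_j\ne0$. We have $\rho_3=\Phi_2\doteq0$ and $\rho_4=\Phi_3\doteq0$. Thus, as long as the preceding $\nu_j$ do not vanish identically at $\tau=0$, (4.2) gives
$$\begin{aligned}
\nu_3&\doteq\frac{\ell u/\mu-2b}{1+\mu}, & z_3&\doteq d+\frac{2Ku}{1+\mu},\\
\nu_4&\doteq(1-2\mu)\ell u-\frac{\mu\,\ell z_3}{\nu_3}+2b\mu^2,\qquad & z_4&\doteq(1-2\mu)Ku-\mu^2d,\\
\nu_5&\doteq\ell z_3-\frac{\mu\,\nu_3}{\nu_4}\,\ell z_4, & z_5&\doteq Kz_3 .
\end{aligned}\tag{4.12}$$

We now check in turn that $\nu_3,\nu_4,\nu_5$ do not vanish identically at $\tau=0$. Since $\dim R=n-1$, condition (a) implies $\ell K^j\ne0$ for all $j$. Take $\xi_1$ as in condition (b), and perturb it within $\{\ell\xi=1\}$ so that also $\ell K^2\xi_1\neq0$. Put $\tau=0$ and $\xi=\alpha\xi_1$, and let $\alpha\to0$. By (4.11),
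$$\nu_3\to2(\chi-b)\ne0,\qquad \frac{\nu_4}{\mu}\to\frac{4\chi(\chi-b)-\ell d}{2(\chi-b)}\ne0,\qquad \nu_5\to\ell d .$$
If $\ell d=0$, then $\chi\neq0$ by (b), and
$$\nu_5/\alpha\to4\,\ell K^2\xi_1\,(\chi+b)/\chi\ne0 .$$
So all functions in (4.12) are regular. Properties (i) and (ii) therefore hold near every point outside a proper algebraic set.

*Transversality.* Let $W=\{\zeta K^{n-1}:\zeta\in R'\}$, where $R'$ is the dual of $R$. The map $\zeta\mapsto\zeta K$ is a bijection of $W$. Every $\ell K^j$ lies in $W$ or on one of the lines spanned by $\ell,\dots,\ell K^{n-2}$. On each of these finitely many spaces, right multiplication by any power of $K$ is injective. This proves (4.9).

By (4.11) and (4.12), the rational maps $z_4(0,\cdot)$ and $z_5(0,\cdot)$ are smooth at $\xi=0$, with derivatives $4K^2$ and $8K^3$ there. Hence $\zeta\mapsto\zeta\,\partial_\xi z_i(0,\xi)$ is injective on each of the spaces above when $\xi=0$. A nonzero minor then shows that it is injective for all $\xi$ outside a proper algebraic set.

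At such a point there is $c_0>0$ with $\|\ell K^j\partial_\xi z_i(0,\xi)\|\ge2c_0\|\ell K^j\|$ for all $j$ and for $i=4,5$. Property (iii) follows on any ball on which both derivatives $\partial_\xi z_i(0,\cdot)$ vary by at most $c_0$. ∎

*Proof of Theorem 4.3.* Fix a ball $B$ from Lemma 4.4. Fix $\tau$ with $|\tau|=\delta^{100}$, where $\delta>0$ is small, and regard the iterates as functions of $\xi\in B$. Constants may depend on $F$ and $B$, but not on $k$ or $\delta$.

For a function $g$ on a subset of $B$, let $[g]=\sup\|g\|+\operatorname{Lip}g$. Then
$$[g_1g_2]\le[g_1][g_2],\qquad [1/g]\le[g]/(\inf|g|)^2 .$$

*Step 1: the induction.* We construct compact sets $B=\Omega_5\supset\Omega_6\supset\cdots$ with the following properties. On $\Omega_k$, the iterates $x_0,\dots,x_k$ are well defined and have $t_j\ne0$. For $3\le j\le k$,
$$s_j=-\frac{t_{j-2}z_j}{\nu_j},\qquad [z_j],[\nu_j]\le\delta^{-j},\qquad |\nu_j|\ge\delta^j,\qquad [\rho_j]\le\delta^{10j}. \tag{4.13}$$
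For $k=5$ and small $\delta$, this follows from Lemma 4.4. The lemma also gives $[t_1],[t_2]\le\delta^{99}$.

Suppose (4.13) holds up to some $k\ge5$. Then on $\Omega_k$,
$$[t_j]\le\delta^{14(j+4)}\quad(1\le j\le k),\qquad [1/\nu_j]\le\delta^{-3j},\quad [s_j]\le\delta^{10j}\quad(3\le j\le k).$$
So $p=(\rho_k,t_{k-1},s_{k-1},s_k)$ satisfies $[p]\le C\delta^{10(k-1)}$, and Theorem 4.1 applies. By (4.2) and Taylor's formula, there are fixed smooth maps $E_1,E_2,E_3$ near $p=0$, with $E_3(0)=0$, such that
$$(\Phi_k,\Psi_k)=(\ell s_{k-1},Ks_{k-1})+E_1(p)t_{k-1}+E_2(p)s_k+E_3(p)s_{k-1}.$$

Define $(\nu_{k+1},z_{k+1})=-(\nu_{k-1}/t_{k-3})(\Phi_k,\Psi_k)$. Then
$$\nu_{k+1}=\ell z_{k-1}+e_k',\qquad z_{k+1}=Kz_{k-1}+e_k'',\qquad \rho_{k+1}=-t_{k-3}\frac{\nu_{k+1}}{\nu_{k-1}}, \tag{4.14}$$
where
$$(e_k',e_k'')=-\rho_{k-1}\rho_{k-2}\nu_{k-1}E_1(p)+\rho_{k-2}\frac{\nu_{k-1}}{\nu_k}E_2(p)z_k+E_3(p)z_{k-1}.$$
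We have $[E_1(p)],[E_2(p)]\le C$ and $[E_3(p)]\le C[p]$. Since $k\ge5$, it follows that
$$[e_k']+[e_k'']\le C\big(\delta^{19k-29}+\delta^{5k-19}+\delta^{9k-9}\big)\le C\delta^{5k-19}\le\delta^k . \tag{4.15}$$
Therefore
$$[z_{k+1}],[\nu_{k+1}]\le C\delta^{-(k-1)}\le\delta^{-(k+1)},$$
$$[\rho_{k+1}]\le\delta^{14(k+1)-(k+1)-3(k-1)}\le\delta^{10(k+1)}.$$

Set
$$\Omega_{k+1}=\{\xi\in\Omega_k:\ |\nu_{k+1}|\ge\delta^{k+1}\}.$$
On this set $t_{k+1}\ne0$, and (4.8) gives the required formula for $s_{k+1}$. The induction is complete.

*Step 2: the measure removed.* For $k\ge5$, write $k-1=i+2j$ with $i\in\{4,5\}$ and $j\ge0$. Iterating (4.14) gives, on $\Omega_k$,
$$\nu_{k+1}=\ell K^jz_i+\sum_{m=1}^j\ell K^{j-m}e''_{i+2m-1}+e_k'.$$
By (4.9) and (4.15), the Lipschitz constant of $\nu_{k+1}-\ell K^jz_i(0,\cdot)$ on $\Omega_k$ is at most
$$C\|\ell K^j\|\Big(|\tau|+\sum_{m\ge1}c_1^{-m}\delta^{2m+3}+c_1^{-j}\delta^{2j+5}\Big).$$
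For small $\delta$ this is at most $\frac{c_0}2\|\ell K^j\|$, uniformly in $k$.

Let $\hat e$ be the vector of Lemma 4.4(iii). If $\xi$ and $\xi+\alpha\hat e$ both lie in $\Omega_k$, then
$$|\nu_{k+1}(\xi+\alpha\hat e)-\nu_{k+1}(\xi)|\ge\tfrac{c_0}2\|\ell K^j\|\,|\alpha| .$$
Hence each line parallel to $\hat e$ meets $\Omega_k\setminus\Omega_{k+1}$ in a set of diameter at most $Cc_1^{-k}\delta^{k+1}$. By Fubini's theorem, $\Omega_\infty=\bigcap_k\Omega_k$ satisfies
$$\operatorname{meas}(B\setminus\Omega_\infty)\le C\sum_{k\ge5}c_1^{-k}\delta^{k+1}\le C\delta^6. \tag{4.16}$$

*Step 3: the order and the gain.* Fix $\xi\in\Omega_\infty$, and let $T_k=-\log|t_k|$. In this step the $O(k)$ terms may depend on $\delta$. By (4.13), $\log|\nu_k|=O(k)$ and $T_k/k\to\infty$. The last identity of (4.14) gives
$$T_{k+1}=T_k+T_{k-3}+O(k).$$
Since $\|x_k\|/|t_k|\to1$, Lemma 2.2 shows that the exact order is $\lambda$.

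For large $k$, (4.14) and (4.15) give $|\ell z_{k-1}|\ge\delta^{k+1}/2$. Hence $\log\|s_{k-1}\|=-T_{k-3}+O(k)$, and so $\|s_k\|+|t_{k-1}|=o(\|s_{k-1}\|)$. By (4.3), $\theta_k\asymp\|s_{k-1}\|$ for large $k$. Thus $\tau(\varphi+\xi)\in\mathcal G$.

*Step 4: density.* The set $\mathcal G$ is Borel. For $S>0$, let $m_S(\tau)$ be the measure of
$$\{\xi\in R:\ \|\xi\|\le S,\ \tau(\varphi+\xi)\notin\mathcal G\}.$$
Finitely many balls from Lemma 4.4 cover $\{\|\xi\|\le S\}$ up to a set of arbitrarily small measure. So (4.16) implies $m_S(\tau)\to0$ as $\tau\to0$.

The part of $B_r$ where $\|y\|>S|t|$ has volume at most $Cr^n/S$. Therefore
$$\operatorname{vol}(B_r\setminus\mathcal G)\le\frac{Cr^n}S+C\int_{|\tau|\le Cr}|\tau|^{n-1}m_S(\tau)\,d\tau ,$$
with $C$ independent of $S$ and $r$. Divide by $r^n$, let $r\to0$, and then let $S\to\infty$. ∎

The exceptional starting points and Assumption 3.2 both come from cancellation in $\Phi_k$. Both can be removed by stopping slightly short of the full extrapolation. Under-extrapolation by a vanishing amount goes back to Kelley and Suresh [13], and scaling $\gamma_k$ is the form of safeguard used in [4]. The size of the gain found in Theorem 4.3 tells us how small the correction can be.

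**Theorem 4.5 (exact order at every fold, with a safeguard).** *Let Assumption 3.1 hold in a Hilbert space. Set $x_1=G(x_0)$ and $x_2=G(x_1)$. For $k\ge2$, replace $\gamma_k$ in step [b.] of Algorithm 2.1 by $(1-\omega_k)\gamma_k$, where*
$$\omega_k=\|w_{k'}\|\log\big(1+1/\|w_{k'}\|\big),\qquad k'=\max\{k-3,1\}.$$
*For every $S>0$ there is $r>0$ such that this iteration is well defined and converges to $x^*$ with exact order $\lambda$ whenever*
$$0<|t_0|\le r,\qquad \|s_0\|\le S,\qquad |1+Q(s_0)|\ge1/S .$$

*Proof.* Here $o(1)$ refers to $r\to0$ and is uniform in $k$. By Lemma 3.4,
$$|t_1|\asymp|t_0|,\qquad \rho_2=\tfrac12+o(1),\qquad \|s_1\|+\|s_2\|\le C|t_1|.$$
We show by induction that $0<|\rho_j|\le3/4$ for $j\ge2$, and that $\|s_j\|\le|t_{j-2}|$ for $j\ge3$.

Suppose this holds up to some $k\ge2$. Then $\varepsilon_k\le C|t_{k'}|$ and $\|w_{k'}\|\asymp|t_{k'}|\le Cr$. Hence $\omega_k=o(1)$ and $\varepsilon_k/\omega_k=o(1)$.

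The new iterate is $\omega_kG(x_k)$ plus $1-\omega_k$ times the point given by (4.1). By (3.3) and (4.2),
$$\rho_{k+1}=\omega_ka_k+O(\varepsilon_k)=\omega_k\big(\tfrac12+o(1)\big),\qquad \|y_{k+1}\|\le C|t_kt_{k-1}|\varepsilon_k .$$
It follows that $\|s_{k+1}\|\le C|t_{k-1}|\varepsilon_k/\omega_k\le|t_{k-1}|$, which completes the induction.

With $T_k=-\log|t_k|$, the formula for $\rho_{k+1}$ reads
$$T_{k+1}=T_k+T_{k-3}-\log T_{k-3}+O(1),\qquad k\ge4 .$$
The sequence $T_k$ increases to infinity, so $T_{k+1}-T_k\to\infty$. Also $T_{k+1}\le3T_k$ for large $k$, so $\log T_k=O(k)$. Lemma 2.2 applies, and $\|x_k\|/|t_k|\to1$. ∎

## 5. Examples

### 5.1. Turning points of steady flows

Let $X$ be the space of divergence-free $H^1_0$ velocities on a bounded Lipschitz domain in two or three dimensions, or its finite element counterpart. Use the inner product $(\nabla u,\nabla v)_{L^2}$. With forcing $g$ and the skew-symmetric convection form $b^*$, the steady Navier–Stokes operator is
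$$\langle F(u),v\rangle=Re^{-1}(\nabla u,\nabla v)_{L^2}+b^*(u,u,v)-\langle g,v\rangle .$$
Its derivative is a compact perturbation of the Stokes operator, and so is Fredholm of index zero. Assumption 3.1 says that the linearization has a single null mode $\varphi$, and that the adjoint null mode $\psi$ satisfies $b^*(\varphi,\varphi,\psi)\neq0$.

Theorem 4.5 applies at every such solution, continuous or discrete. Since $F$ is quadratic, Theorem 4.3 applies to the discrete problem with $n$ unknowns under the single further condition $\ell K^{n-1}\neq0$.

### 5.2. Exceptional starting points

Theorem 4.3 cannot be extended to all starting points, even in a narrow cone.

**Proposition 5.1.** *Let Assumption 3.1 hold in $\mathbb R^n$, with $\ell$ and $\ell K$ linearly independent. Then every cone $\mathcal C(\varepsilon)$ contains a starting point for which Algorithm 2.1 produces $x_2\ne x^*$ with $F'(x_2)$ singular.*

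*Proof.* Choose $\xi_1,\xi_2\in R$ with $\ell\xi_1=0$, $K\xi_1\neq0$ and $\ell\xi_2=1$. Choose $\beta_0>0$ so that $K(\xi_1+\beta\xi_2)\ne0$ for $|\beta|\le\beta_0$. Consider the segment $\xi=\alpha(\xi_1+\beta\xi_2)$, $|\beta|\le\beta_0$, for a small fixed $\alpha>0$.

Formulas (4.10) and (4.11) did not use Assumption 3.2. They show that $\mu$ has opposite signs at the two ends of the segment, while $(2\mu-1)u\neq0$ throughout.

By (3.1), $\det F'(x)=2t+O(\|x\|^2)$. For $x_0=\tau(\varphi+\xi)$ we therefore have
$$\det F'(x_2)=2t_1(\mu+O(\tau)),\qquad y_2=t_1^2\big((2\mu-1)u+O(\tau)\big).$$
For small $\tau$, the determinant vanishes somewhere on the segment, and $y_2\neq0$ there. ∎

### 5.3. A two-dimensional kernel

The restriction to one-dimensional kernels is also needed. Identify $\mathbb R^2$ with $\mathbb C$, keeping the coefficient $\gamma_k$ real.

**Proposition 5.2.** *Let $F(z)=z^2+z^3$ and $x_0=re^{i\vartheta}$, where $\sin2\vartheta\ne0$. For small $r$, Algorithm 2.1 converges to $0$, but only linearly:*
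$$\lim_{k\to\infty}\frac{|x_{k+2}|}{|x_k|}=\big(20+64\cot^2\vartheta+\tan^2\vartheta\big)^{-1/2}+O(r).$$

*Proof.* Here $G(z)=z/2+z^2/4+O(z^3)$. In terms of the residual $w=G(z)-z$, this is $G=-w+2w^2+O(w^3)$. Set
$$\zeta_k=w_{k-1}/w_k,\qquad \beta_k=(\operatorname{Re}\zeta_k-1)/\operatorname{Im}\zeta_k .$$
Then $\gamma_k=\operatorname{Re}\big(1/(1-\zeta_k)\big)$, and the minimized residual is $w_k/(1+i\beta_k)$.

At the first step, $\zeta_1=2-\frac32x_0+O(r^2)$ and $\gamma_1=-1+O(r)$. Hence
$$x_2=-\tfrac32i(\operatorname{Im}x_0)w_1+2(2w_1^2-w_0^2)+O(r^3)=w_1\big(\operatorname{Re}x_0-\tfrac i2\operatorname{Im}x_0\big)+O(r^3).$$
This gives $|\zeta_2|\asymp1/r$ and $\beta_2=2\cot\vartheta+O(r)$.

Let $L_k=\log(\sqrt2\,|\beta_k|)$. Suppose that $k\ge2$, $|\zeta_k|\ge3/2$ and $|L_k|\le|L_2|+1$. Then $|\gamma_k|\le3/|\zeta_k|$, so
$$w_{k+1}=\frac{w_k}{2(1+i\beta_k)}+O(|w_k||w_{k-1}|).$$
Consequently
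$$\zeta_{k+1}=2+2i\beta_k+O(|w_{k-1}|),\qquad L_{k+1}=-L_k+O(|w_{k-1}|).$$

As long as the two hypotheses hold, $|w_k|\le Cr(2/3)^k$, so the errors sum to $O(r)$. For small $r$ the hypotheses therefore hold for all $k\ge2$, and $(-1)^kL_k$ converges to $L_2+O(r)$. Thus, for some $\beta=2|\cot\vartheta|+O(r)$,
$$|\zeta_{k+1}\zeta_{k+2}|^2\to16(1+\beta^2)\Big(1+\frac1{4\beta^2}\Big)=20+16\beta^2+\frac4{\beta^2}.$$
Since $w_k/x_k\to-1/2$, the result follows. ∎

## 6. Conclusions

We have proved that the unmodified Newton–Anderson method converges superlinearly at a generic singular root of a system, from all but a vanishing fraction of nearby starting points. Each step multiplies the error by roughly the gain, as in [17], and the gain is roughly the error three steps earlier. Together these give the exact order $1.3802\ldots$. With a parameter-free safeguard, the same order holds at every fold in a Hilbert space.

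At folds that violate Assumption 3.2, our result for the unmodified method is conditional on the iterates staying in the cone. Roots of higher order and depths greater than one are not treated here. Proposition 5.2 raises the question of whether a depth equal to the dimension of the kernel restores superlinear convergence.
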